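\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CR}{\mathcal{R}}

\title{Finite complete rewriting systems for lattices in Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a group acting properly and cocompactly on a locally finite Euclidean building, of any type and any dimension, has a finite complete rewriting system. In particular this holds for every lattice in a semisimple $p$-adic group.
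\end{abstract}

\section{Introduction}

A finite complete rewriting system is a finite presentation whose relations can be oriented so that, in whatever order they are applied, they bring every word to a unique normal form. In 1987 \cite{Sq}, Squier showed that such a presentation imposes homological finiteness conditions. By Brown \cite{Br}, it gives an explicit classifying space with finitely many cells in each dimension. Finite complete systems were later found for constructible soluble groups \cite{GS}, for many Coxeter groups \cite{He} and for right-angled Artin groups \cite{HM}. It is an open problem whether all CAT(0) groups have one.

In 2000 \cite{PW}, Pride and Wang proved that if a group has a finite complete system and $H$ is a subgroup of index $k$, then the free product $H*F_{k-1}$ has one. Whether the free factor can be removed is not known; see \cite[Question 5.3]{GL}. The same difficulty appears whenever a group acts with several orbits on a space that has good normal forms for paths. One obtains a system for a groupoid, and the normal paths may stay away from any given orbit for arbitrarily long.

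Euclidean buildings are a basic example. For groups acting simply transitively on the vertices of a building of type $\widetilde A_n$ the difficulty does not arise, and local normal forms go back to \cite{CMSZ} and \cite{CS}. For more general actions, Noskov \cite{No} and \'Swi\k{a}tkowski \cite{Sw} constructed biautomatic structures under various hypotheses. A biautomatic structure is not known to give a finite complete system.

Here we solve the problem for Euclidean buildings. \emph{Every group acting properly and cocompactly on a locally finite Euclidean building has a finite complete rewriting system} (theorem \ref{main}). The building may be reducible, it need not be thick or of algebraic origin, and the group may have torsion. The theorem covers all cocompact lattices in semisimple groups over non-archimedean local fields. Since this class of groups is closed under passing to subgroups of finite index, the free factor of Pride and Wang is never needed for it. We do not settle the two general questions above.

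Our normal form is a greedy one, in the tradition of Garside and Thurston \cite[chapter 9]{Ep}, in which every letter ends with a short detour to a fixed orbit. The difficult point is termination, because a rule can make a path longer.

Section \ref{prel} contains the geometry that we need. In section \ref{system} we define the system, state the theorem and reduce it to termination. Termination is outlined in section \ref{outline} and proved in sections \ref{data} to \ref{end}.

\section{Notation and preliminaries}\label{prel}

\subsection{Basic definitions}

A \emph{rewriting system} on an alphabet $\CA$ is a set of rules $U\to U'$ between words. A rule is applied by replacing a factor $U$ of a word by $U'$. The system \emph{terminates} if there is no infinite sequence of such replacements. It is a \emph{finite complete system for a group $G$} if the alphabet and the set of rules are finite, the rules present $G$ as a monoid, the system terminates, and each element of $G$ is represented by exactly one irreducible word.

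For buildings we refer to \cite[chapter 11]{AB}. Let $X$ be a locally finite building whose Coxeter group is a finite product of affine Weyl groups. Its apartments are modelled on a Euclidean space $V$ of dimension $n$, with finite Weyl group $W_0$. Let $\alpha_1,\ldots,\alpha_n\in V$ be the simple roots and $\lambda_1,\ldots,\lambda_n$ the dual basis of fundamental coweights. The lattice $\Lambda=\bigoplus\mathbb Z\lambda_i$ is the set of special vertices of $V$. We choose the invariant inner product to be integral on $\Lambda$. Recall that $(\lambda_i,\lambda_j)\geq0$, and that $(\alpha_i,\alpha_j)\leq0$ for $i\neq j$. We write $d$ for the resulting CAT(0) metric on $X$.

For $\nu=\sum\nu_i\lambda_i$ we put $\supp\nu=\{i:\nu_i\neq0\}$. We write $\nu\preceq\mu$ if $\nu_i\leq\mu_i$ for all $i$.

\begin{definition}
For $x,y\in X$, let $\delta(x,y)=\sum\delta_i(x,y)\lambda_i\succeq0$ be the dominant $W_0$-conjugate of $y-x$, computed in any apartment containing $x$ and $y$. We put
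$$F_i(x,y)=(\lambda_i,\delta(x,y))=\max_{\gamma\in W_0}(\gamma\lambda_i,y-x),\qquad F=\sum_iF_i.$$
The $i$-\emph{defect} of a sequence of points is
$$D_i(x_0,\ldots,x_k)=\sum_{j=1}^kF_i(x_{j-1},x_j)-F_i(x_0,x_k).$$
The sequence is \emph{straight} if all its defects vanish, that is, if $\delta(x_0,x_k)=\sum_j\delta(x_{j-1},x_j)$.
\end{definition}

The properties of the vector-valued distance $\delta$ in the next two subsections are standard (compare \cite{KLP}). We include the short proofs.

\subsection{Convexity}

Let $M=\max(1,|\alpha_1|^2,\ldots,|\alpha_n|^2)$.

\begin{lemma}\label{convex}
The function $F_i$ satisfies the triangle inequality and is $|\lambda_i|$-Lipschitz in each variable. The function $F_i(w,\cdot)$ is convex along geodesics. Moreover
\begin{equation}\label{erosion}
\delta_i(x_0,x_k)\geq\sum_{j=1}^k\delta_i(x_{j-1},x_j)-M\,D_i(x_0,\ldots,x_k).
\end{equation}
\end{lemma}
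\begin{proof}
Inside an apartment, $F_i(x,y)$ is a sublinear $W_0$-invariant function of $y-x$. A retraction onto an apartment, centred at a chamber, folds a geodesic into a polygonal path. It therefore does not increase $F_i$, and it preserves $F_i(x,y)$ when $y$ lies in that chamber.

Retracting onto an apartment containing $x$ and $z$ gives $F_i(x,z)\leq F_i(x,y)+F_i(y,z)$. The Lipschitz property follows from $F_i\leq|\lambda_i|d$. For convexity at a point $p$ of a geodesic, retract onto an apartment containing the geodesic, from a chamber containing $p$. Finally $\delta_i=\sum_j(\alpha_i,\alpha_j)F_j$ and $D_j\geq0$, which gives (\ref{erosion}).
\end{proof}

In particular $\delta$ is Lipschitz, and passing to a subsequence does not increase $D_i$.

\begin{definition}
We say that $q$ is an $i$-\emph{step of length $t$ from $y$ towards $w$} if $d(y,q)\leq t|\lambda_i|$ and $F_i(w,q)=F_i(w,y)-t|\lambda_i|^2$.
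\end{definition}

\begin{lemma}\label{step}
Given $i,t,y,w$, there is at most one such $q$.
\end{lemma}
\begin{proof}
The midpoint of two distinct steps would be at distance less than $t|\lambda_i|$ from $y$. By convexity, $F_i(w,\cdot)$ would be at most $F_i(w,y)-t|\lambda_i|^2$ there. This contradicts the Lipschitz property.
\end{proof}

\subsection{Straight sequences}

\begin{lemma}\label{flow}
Let $0\preceq\nu\preceq\delta(x,y)$. There is a unique point $p$ such that $(x,p,y)$ is straight and $\delta(p,y)=\nu$. We denote it by $y-_x\nu$. It has the following properties.
\begin{enumerate}
\item[(a)] If $x_t$ is a polygonal path with $\nu\preceq\delta(x_t,y)$ for all $t$, then $y-_{x_t}\nu$ does not depend on $t$.
\item[(b)] If $y_t$ is the geodesic from $y_0$ to $y_1$ and $\nu\preceq\delta(x,y_t)$ for all $t$, then $d(y_0-_x\nu,\,y_1-_x\nu)\leq d(y_0,y_1)$.
\end{enumerate}
\end{lemma}
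\begin{proof}
In any apartment containing $x$ and $y$, with coordinates in which $y-x$ is dominant, the point $y-\nu$ has the required properties. Conversely, given $p$, go from $y$ to $p$ inside an apartment by subtracting the vectors $\nu_i\lambda_i$ one at a time. Each of these moves is a step towards $x$, so $p$ is unique by lemma \ref{step}.

For (a) and (b), cut the path into finitely many pieces, each lying in an apartment with the fixed point, and such that on each piece $y-x_t$ (respectively $y_t-x$) stays in one closed Weyl chamber. On such a piece our point is $y-\nu$ (respectively $y_t-\nu$) in fixed coordinates.
\end{proof}

Note that $(y-_x\nu)-_x\nu'=y-_x(\nu+\nu')$. If $y$ is a special vertex and $\nu\in\Lambda$, then $y-_x\nu$ is a special vertex.

\begin{lemma}\label{concat}
Let $(x,p,q)$ and $(p,q,y)$ be straight. If $\supp\delta(p,q)$ contains $\supp\delta(q,y)$, or contains $\supp\delta(x,p)$, then $(x,p,q,y)$ is straight.
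\end{lemma}
\begin{proof}
Reversing a pair of points permutes the coordinates of $\delta$, so it is enough to treat the first case. Let $\nu=\delta(q,y)$ and let $x_t$ be the geodesic from $p$ to $x$. The set of $t$ such that $(x_t,q,y)$ is straight is closed and nonempty. For such a $t$ we have $\delta(x_t,y)=\delta(x_t,p)+\delta(p,q)+\nu$, so $\delta_i(x_t,y)>\nu_i$ on $\supp\nu$. By lemma \ref{flow}(a) the set is also open.
\end{proof}

\subsection{Sequences with small defect}

The next two lemmas turn approximate equalities into exact ones.

\begin{lemma}\label{screen}
If $\delta_i(p,q)>M\big(D_i(x,p,q)+D_i(p,q,y)\big)$, then
$$F_i(x,y)-F_i(p,y)=F_i(x,q)-F_i(p,q).$$
\end{lemma}
\begin{proof}
We first show that, near a pair $(a,b)$ with $\delta_i(a,b)>0$, the function $F_i$ is the sum of a function of the first variable and a function of the second.

Fix $0<\varepsilon<\delta_i(a,b)$. By lemma \ref{flow}(a), the point $z=b-_{a'}\varepsilon\lambda_i$ is the same for all $a'$ near $a$. A point $b'$ near $b$ lies in a chamber with $b$. Take an apartment containing this chamber and $a'$, with coordinates in which $b-a'$ is dominant. Both $b-a'$ and $b-z$ are dominant, with $i$-th coordinate at least $\varepsilon$. If $\gamma\lambda_i\neq\lambda_i$, then $\lambda_i-\gamma\lambda_i$ is a nonnegative combination of simple roots involving $\alpha_i$. So, when $d(b,b')$ is small in terms of $\varepsilon$, the maxima defining $F_i(a',b')$ and $F_i(z,b')$ are attained at $\gamma=1$. Hence
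$$F_i(a',b')-F_i(a',b)=(\lambda_i,b'-b)=F_i(z,b')-F_i(z,b),$$
which does not depend on $a'$.

Now let $x_t$ be the geodesic from $p$ to $x$ and $y_{t'}$ the geodesic from $q$ to $y$, with $t,t'\in[0,1]$. Suppose that $\delta_i(x_t,y_{t'})>0$ on a square $[0,\tau]^2$. On this square $F_i(x_t,y_{t'})$ is locally, hence globally, a sum of a function of $t$ and a function of $t'$. This says that
$$D_i(x_t,p,q,y_{t'})=D_i(x_t,p,q)+D_i(p,q,y_{t'})\leq D_i(x,p,q)+D_i(p,q,y).$$
By (\ref{erosion}), $\delta_i(x_t,y_{t'})$ is then bounded below on the square by a positive number independent of $\tau$. By continuity we may take $\tau=1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{slope}
Let $0\preceq\nu\preceq\delta(s,y)$, and suppose that $\delta_l(s,y)-\nu_l\geq D_i(w,s,y)$ for all $l\in\supp\nu$. Then
$$F_i(w,\,y-_s\nu)=F_i(w,y)-(\lambda_i,\nu).$$
\end{lemma}
\begin{proof}
The conclusion implies $D_i(w,s,y-_s\nu)=D_i(w,s,y)$, so we can treat one coordinate at a time. Let $\nu=\nu_l\lambda_l$. For $0\leq t\leq\delta_l(s,y)$ put $\varphi(t)=D_i(w,\,y-_st\lambda_l,\,y)$. Then $\varphi(0)=0$ and $0\leq\varphi\leq D_i(w,s,y)$. The function $\varphi$ is convex and piecewise linear. Its slopes are integers, because the inner product is integral on $\Lambda$. If $\varphi(\nu_l)>0$, all slopes after $\nu_l$ are at least $1$, and then $\varphi(\delta_l(s,y))>\delta_l(s,y)-\nu_l\geq D_i(w,s,y)$. This is impossible, so $\varphi(\nu_l)=0$.
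\end{proof}

\section{The rewriting system $\CR$}\label{system}

\subsection{Short detours}

Let $G$ act on $X$ properly and cocompactly by type-preserving automorphisms, and fix a special vertex $o$. The following lemma is a version of Cannon's argument with cone types \cite{Ca}.

\begin{lemma}\label{detour}
There is an integer $c\geq1$ with the following property. Let $x,p$ be special vertices and $J\subseteq\{1,\ldots,n\}$. If there is a point $y\in Go$ such that $(x,p,y)$ is straight and $\supp\delta(p,y)\subseteq J$, then there is such a point with $\delta_i(p,y)\leq c$ for all $i$.
\end{lemma}
\begin{proof}
Put $x'=p-_x\nu$, where $\nu_i=\min(\delta_i(x,p),1)$. By lemma \ref{concat}, $(x,p,y)$ is straight if and only if $(x',p,y)$ is. There are finitely many $G$-orbits of triples $(x',p,J)$. Choose a point $y$ for one triple in each orbit that admits one, and take the largest coordinate that occurs.
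\end{proof}

From now on $O(1)$ denotes a quantity bounded in terms of $c$, the root system and the inner product only. We fix an integer $\theta$ that is large in terms of these data, and then an integer $R$ that is large in terms of $\theta$. The requirements on them are finitely many inequalities, each of the form $O(1)<\theta$ or $O(1)\,\theta<R$.

\subsection{The rules}

For special vertices $x,y$ we put
\begin{gather*}
J(x,y)=\{i:\delta_i(x,y)\geq3R\},\qquad\nu(x,y)=\sum_{i\in J(x,y)}(\delta_i(x,y)-2R)\lambda_i,\\
\sigma(x,y)=y-_x\nu(x,y).
\end{gather*}
To go from $x$ to $\sigma(x,y)$, we advance towards $y$ by $2R$ in the long coordinates and all the way in the others.

\begin{definition}
Let $g\in G$, $J=J(o,go)$ and $\sigma=\sigma(o,go)$. If $J\neq\emptyset$, lemma \ref{detour} lets us choose $h(g)\in G$, \emph{depending only on the pair $(J,\sigma)$}, such that
$$(o,\sigma,h(g)o)\ \text{is straight},\qquad0\preceq\delta(\sigma,h(g)o)\preceq c\sum_{i\in J}\lambda_i.$$
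The alphabet is the finite set $\CA=\{g\in G\setminus\{1\}:J(o,go)=\emptyset\}$. It contains every $h(g)$. Writing a dot for concatenation, we define a word $N(g)$ as follows: $N(1)$ is empty, $N(g)=g$ for $g\in\CA$, and otherwise
$$N(g)=h(g)\cdot N(h(g)^{-1}g).$$
The system $\CR$ consists of the rules $a\cdot b\to N(ab)$, for all $a,b\in\CA$ such that $N(ab)\neq a\cdot b$.
\end{definition}

The recursion stops because $F(h(g)o,go)\leq F(o,go)-2R+O(1)$. Observe that $a\cdot b$ is irreducible exactly when $h(ab)$ is defined and equal to $a$.

We can now state our main result.

\begin{theorem}\label{main}
Every group acting properly and cocompactly by automorphisms on a locally finite Euclidean building has a finite complete rewriting system. If the action preserves types, $\CR$ is such a system.
\end{theorem}

\begin{corollary}
Let $\mathbf G_1,\ldots,\mathbf G_k$ be semisimple groups over non-archimedean local fields $K_1,\ldots,K_k$. Every cocompact lattice in $\prod_j\mathbf G_j(K_j)$ has a finite complete rewriting system.
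\end{corollary}

Indeed, such a lattice acts properly and cocompactly on the product of the Bruhat--Tits buildings \cite{Ti}. The groups $\mathrm{SO}_m(\mathbb Z[1/k])$, for $m\geq3$, are examples. In a semisimple $p$-adic group every lattice is cocompact \cite{Ta}.

\subsection{Reduction to termination}

An extension of two groups with finite complete systems has one \cite{GS}, and finite groups have one. The type-preserving automorphisms in a group form a normal subgroup of finite index. So we only have to prove the second assertion of theorem \ref{main}.

\begin{proposition}\label{local}
An irreducible word representing $g$ is equal to $N(g)$.
\end{proposition}
\begin{proof}
Let the word be $a_1\cdot\ldots\cdot a_k$. The claim is clear for $k\leq2$. For $k\geq3$ we know by induction that $a_2\cdot\ldots\cdot a_k=N(a_2\cdots a_k)$, so $a_2=h(a_2\cdots a_k)$. We also know that $a_1=h(a_1a_2)$, and we must prove that $a_1=h(g)$.

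Put $x_j=a_1\cdots a_jo$ and $y=go$. Let $(J,\sigma)$ be the pair attached to $(o,x_2)$ and $(J',\sigma')$ the pair attached to $(x_1,y)$. The sequences $(x_1,\sigma',y)$ and $(x_1,\sigma',x_2)$ are straight. The vectors $\delta(\sigma',y)$ and $\delta(\sigma',x_2)$ are supported in $J'$, and $\delta_i(x_1,\sigma')=2R$ for $i\in J'$. Since $d(x_1,\sigma)=O(1)$, lemma \ref{flow}(a) shows that $(\sigma,\sigma',y)$ and $(\sigma,\sigma',x_2)$ are straight. Also $\delta_i(\sigma,\sigma')\geq R$ for $i\in J'$.

It follows that $J'\subseteq\supp\delta(\sigma,x_2)=J$ and that $(o,\sigma,\sigma',x_2)$ is straight. By lemma \ref{concat}, $(o,\sigma,\sigma',y)$ is straight too. So the numbers $\delta_i(o,x_2)$ and $\delta_i(o,y)$ are both at least $3R$ for $i\in J'$, and are equal for $i\notin J'$. Hence $J(o,y)=J$ and $\sigma(o,y)=\sigma$, which gives $h(g)=h(a_1a_2)=a_1$.
\end{proof}

The rules hold in $G$, and $\CA$ generates $G$ as a monoid. If $\CR$ terminates, every word representing $g$ therefore reduces to $N(g)$, and the theorem follows. For the rest of the paper we suppose that there is an infinite sequence of applications of rules, and we look for a contradiction.

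\section{Outline of the proof of termination}\label{outline}

A word is a polygonal path in $X$ with corners in $Go$. A rule would not increase the length of this path if it put its new corners at the points $\sigma(x,y)$. Instead it adds a short detour to each of them, and later rules cannot tell this detour from the rest of the path. We will proceed as follows.
\begin{itemize}
\item \emph{Section \ref{data}}: we follow each detour with a mark. A mark is good if the path that supports it stays almost straight.
\item \emph{Section \ref{shadows}}: we undo the detours with good marks. This gives a second path, close to the first one, whose length can increase only when a bad mark is created.
\item \emph{Section \ref{count}}: a bad mark adds $O(1)$ to this length, but a mark needs a cost of order $\theta$ to become bad. So there are finitely many bad marks.
\item \emph{Section \ref{end}}: once the length is constant, information travels from right to left until no rule applies.
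\end{itemize}

\section{Some data associated to a reduction}\label{data}

\subsection{Nodes}

To a word $a_1\cdot\ldots\cdot a_k$ we associate a row of $k+1$ \emph{nodes}, labelled by the elements $1,\ a_1,\ a_1a_2,\ldots$ of $G$. If a node $x$ has label $g_x$, we also write $x$ for the vertex $g_xo$. We consider two \emph{operations} on such rows.
\begin{itemize}
\item A \emph{deletion} removes a node other than the first and the last.
\item An \emph{insertion} takes adjacent nodes $s,y$ with $J=J(s,y)\neq\emptyset$, and puts between them a new node $x$ with label $g_s\,h(g_s^{-1}g_y)$.
\end{itemize}
When we speak of an insertion, the letters $s,x,y,J$ and $\sigma=\sigma(s,y)$ always have this meaning.

A rule $a\cdot b\to N(ab)$ with $ab\neq1$ is a deletion, followed by a possibly empty sequence of insertions in the gap that it leaves. A rule with $ab=1$ is the deletion of the middle node and then of one of its neighbours. (The word is not just $a\cdot b$, since the reduction goes on.) We thus have an infinite sequence of operations, and \emph{time} counts them. A node keeps its identity and its label until it is deleted.

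\subsection{Blocks and marks}

For each $i\in\{1,\ldots,n\}$, some nodes will be called $i$-\emph{cuts}, and some nodes will carry an $i$-\emph{mark}. At the beginning all nodes are $i$-cuts and there are no marks. These data evolve as follows.
\begin{itemize}
\item When an $i$-cut is deleted, its left neighbour becomes an $i$-cut.
\item In an insertion with $i\notin J$, the node $x$ is not an $i$-cut. It receives the $i$-mark of $y$, if there is one.
\item In an insertion with $i\in J$, both $s$ and $x$ become $i$-cuts, and $x$ receives a newly created $i$-mark.
\end{itemize}
An $i$-\emph{block} consists of the nodes after an $i$-cut $w$, up to and including the next $i$-cut. We call $w$ its \emph{base}. All the nodes of an $i$-block carry the same $i$-mark, or none. A mark may be carried by several blocks.

\begin{definition}
Let $T\leq\infty$. An $i$-mark is \emph{good up to time $T$} if, at every moment up to $T$, each $i$-block carrying it satisfies the following conditions. Here $w$ is the base of the block and $a$ is its first node.
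\begin{enumerate}
\item[(G1)] $\delta_i(w,a)\geq R/2$.
\item[(G2)] $D_i(w,z,z')\leq\theta$ whenever $z$ precedes $z'$ in the block.
\item[(G3)] If the next operation takes place by time $T$ and deletes $w$, then $D_i(s,w,a)\leq\theta$, where $s$ is the left neighbour of $w$.
\end{enumerate}
We write $\CB_T$ for the set of \emph{bad} marks, those created by time $T$ that are not good up to time $T$.
\end{definition}

\section{Elimination of the detours}\label{shadows}

Fix $T\leq\infty$. In this section we only consider operations up to time $T$. An insertion is \emph{exceptional} if it creates a mark in $\CB_T$.

\begin{proposition}\label{shadow}
One can attach to each node $z$ a special vertex $z^*$, its \emph{shadow}, with $d(z,z^*)=O(1)$ and with $z^*=z$ for the initial nodes, in such a way that for every non-exceptional insertion
$$(s^*,x^*,y^*)\ \text{is straight}\qquad\text{and}\qquad\supp\delta(x^*,y^*)=J.$$
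\end{proposition}
\begin{proof}
When a node $z$ appears we give it, once and for all, a \emph{chain} of special vertices $z=e_0,e_1,\ldots,e_r=z^*$, together with distinct indices $i_1,\ldots,i_r$ and integers $0\leq t_k\leq c$. We will maintain the following property.
\begin{itemize}
\item[(P)] For each $k$, the node $z$ carries an $i_k$-mark outside $\CB_T$, and $e_k$ is an $i_k$-step of length $t_k$ from $e_{k-1}$ towards the current base of the $i_k$-block of $z$.
\end{itemize}
Since $r\leq n$, the whole chain lies within $O(1)$ of $z$. For the initial nodes, and for the nodes that come from exceptional insertions, we take $r=0$.

\medskip
\emph{Change of base.} Consider an $i$-block with a good mark, with base $w$ and first node $a$. Suppose that the base of one of its nodes $z$ changes to $w'$. To preserve (P), it is enough to show that $F_i(w',e)-F_i(w,e)$ is the same for all points $e$ of the chain of $z$. There are two cases.

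In the first case, $w$ is deleted and $w'$ is its left neighbour. By (G1), (G2) and (G3),
$$\delta_i(w,a)\geq R/2,\qquad D_i(w,a,e)\leq\theta+O(1),\qquad D_i(w',w,a)\leq\theta.$$
We apply lemma \ref{screen} to $(w',w,a,e)$.

In the second case, $w'=x$ comes from an insertion with $i\in J$, the node $y$ is in the block, and $z$ is $y$ or a later node. The node $s$ is either $w$ or a node of the block, so $D_i(w,s,y)\leq\theta$. As $D_i(s,x,y)=O(1)$, we get $D_i(w,x,y)\leq\theta+O(1)$. Then
$$D_i(x,y,e)\leq D_i(w,x,y)+D_i(w,y,e)\leq2\theta+O(1).$$
Since $\delta_i(x,y)\geq R-O(1)$, we can apply lemma \ref{screen} to $(w,x,y,e)$.

\medskip
\emph{A non-exceptional insertion.} Let $e_0,\ldots,e_r$ be the chain of $y$, and let $w_k$ be the base of the $i_k$-block of $y$ just before the insertion. Put
$$\nu^{(0)}=\nu(s,y),\qquad\nu^{(k)}=\begin{cases}\nu^{(k-1)}-t_k\lambda_{i_k}&\text{if }i_k\in J,\\ \nu^{(k-1)}&\text{if }i_k\notin J.\end{cases}$$
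These vectors are dominant with support $J$, because $R>c$. For every point $e$ on the polygonal path through $e_0,\ldots,e_r$ we have
$$\delta_l(s,e)-\nu^{(0)}_l\geq2R-O(1)\quad(l\in J),\qquad D_{i_k}(w_k,s,e)\leq\theta+O(1).$$
The second inequality comes from (G2). So the points $p_k=e_k-_s\nu^{(k)}$ are defined, and lemmas \ref{flow} and \ref{slope} apply in what follows.
\begin{itemize}
\item Let $i_k\in J$. By lemma \ref{slope}, the point $e_{k-1}-_st_k\lambda_{i_k}$ is an $i_k$-step of length $t_k$ from $e_{k-1}$ towards $w_k$. By lemma \ref{step} it is $e_k$. Hence $p_k=p_{k-1}$.
\item Let $i_k\notin J$. By lemma \ref{slope}, the function $F_{i_k}(w_k,\cdot)$ drops by the same amount from $e_{k-1}$ to $p_{k-1}$ as from $e_k$ to $p_k$. By lemma \ref{flow}(b), $d(p_{k-1},p_k)\leq d(e_{k-1},e_k)$. Hence $p_k$ is an $i_k$-step of length $t_k$ from $p_{k-1}$ towards $w_k$. Note that $x$ joins the $i_k$-block of $y$, so it has the same base and the same mark.
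\end{itemize}
By the definition of $h$, we can go from $x$ to $\sigma=p_0$ by making, for each $i\in J$, one $i$-step of integer length at most $c$ towards $s$. For these $i$, the base of the $i$-block of $x$ is $s$, and the new mark is outside $\CB_T$.

We take as the chain of $x$ these steps, followed by the steps from $p_{k-1}$ to $p_k$ with $i_k\notin J$. The indices are distinct and (P) holds. Finally, by lemma \ref{flow}(a),
$$x^*=p_r=y^*-_s\nu^{(r)}=y^*-_{s^*}\nu^{(r)}.$$
This proves the proposition.
\end{proof}

Since shadows are close to their nodes, every insertion, exceptional or not, satisfies
\begin{equation}\label{sizes}
\delta_i(s^*,x^*)\geq2R-O(1)\quad\text{and}\quad\delta_i(x^*,y^*)\geq R-O(1)\qquad(i\in J).
\end{equation}

\section{Counting the bad marks}\label{count}

\begin{definition}
The \emph{length} $L$ of a row of nodes is the sum of the numbers $F(z^*,z'^*)$ over all pairs of consecutive nodes $z,z'$. It is a nonnegative integer.
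\end{definition}

A deletion does not increase $L$, and a non-exceptional insertion does not change it. Choose a constant $C=O(1)$ such that every insertion increases $L$ by at most $C$ and satisfies
$$\delta_i(x^*,y^*)\geq R-C\quad(i\in J),\qquad\delta_i(s^*,x^*)\geq\delta_i(s^*,y^*)-C\quad(i\notin J).$$
The \emph{cost} of a deletion is the amount by which it decreases $L$. The cost of an insertion is $C$ if it is exceptional and $0$ otherwise. We \emph{charge} the cost of an operation to each of the marks (at most $n$) carried by the right neighbour of the deleted or inserted node.

\begin{lemma}\label{charge}
A mark whose total charge up to time $T$ is at most $\theta/2$ is good up to time $T$.
\end{lemma}
\begin{proof}
Let $\fm$ be such an $i$-mark, and let $\kappa\leq\theta/2$ be its charge so far. We prove by induction on time that every $i$-block $z_1,\ldots,z_k$ carrying $\fm$, with base $w$, satisfies
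\begin{equation}\label{inv}
D_i(w^*,z_1^*,\ldots,z_k^*)\leq\kappa,\qquad\delta_i(w^*,z_1^*)\geq R-C-M\kappa.
\end{equation}
When $\fm$ is created, this follows from (\ref{sizes}). Deleting the last node of a block preserves (\ref{inv}). Any other operation that affects a block is charged to $\fm$, and is of one of the following kinds.
\begin{itemize}
\item \emph{A node $z_j$ with $j<k$ is deleted.} The defect does not increase. If $j=1$, the second quantity in (\ref{inv}) drops by at most $M$ times the cost, by (\ref{erosion}).
\item \emph{The base $w$ is deleted.} Let $s$ be its left neighbour. The defect $D_i(s^*,w^*,z_1^*)$ is at most the cost, so $D_i(s^*,w^*,z_1^*)+D_i(w^*,z_1^*,z_k^*)\leq\theta/2$. Lemma \ref{screen} applies to $(s^*,w^*,z_1^*,z_k^*)$, and shows that the defect in (\ref{inv}) does not change when $w^*$ is replaced by $s^*$. The second quantity drops by at most $M$ times the cost, again by (\ref{erosion}). Moreover $D_i(s,w,z_1)\leq\theta/2+O(1)$, which gives (G3).
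\item \emph{There is an insertion with $y$ in the block and $i\notin J$.} The defect increases by at most the cost. If $y=z_1$, the second quantity drops by at most the cost. For a non-exceptional insertion this uses $\delta_i(x^*,y^*)=0$.
\item \emph{There is an insertion with $y$ in the block and $i\in J$.} Adding $x^*$ to the sequence increases its defect by at most the cost. The block is then cut into at most two blocks carrying $\fm$, which correspond to subsequences. The one that starts at $y$ has base $x$, and $\delta_i(x^*,y^*)\geq R-C$.
\end{itemize}
This proves (\ref{inv}). Passing from the shadows to the nodes changes each quantity in (G1) and (G2) by $O(1)$, so these conditions hold as well.
\end{proof}

\begin{proposition}\label{finite}
The set $\CB_\infty$ is finite.
\end{proposition}
\begin{proof}
Let $T$ be finite, and use the shadows attached to $T$. The initial length $L_0$ does not depend on $T$. There are at most $|\CB_T|$ exceptional insertions. So the insertions cost at most $C|\CB_T|$ in total, and the deletions at most $L_0+C|\CB_T|$. By lemma \ref{charge},
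$$\frac\theta2\,|\CB_T|\leq n\big(L_0+2C|\CB_T|\big).$$
As $\theta>4nC$, this bounds $|\CB_T|$ independently of $T$. The set $\CB_\infty$ is the increasing union of the sets $\CB_T$.
\end{proof}

\section{End of the proof of theorem \ref{main}}\label{end}

\subsection{Propagation from right to left}

We now use the shadows attached to $T=\infty$. By proposition \ref{finite}, there is a time $t_0$ after which no insertion is exceptional and $L$ is constant. We only consider times after $t_0$, and we call a node \emph{late} if it is inserted after $t_0$.

The \emph{position} $\ell(z)$ of a node $z$ is the length of the part of the row that ends at $z$. It does not change during the life of $z$. By (\ref{sizes}), if two nodes are present at the same time and one of them is late, their positions differ by at least $R/2$.

In particular, only finitely many nodes are never deleted. We wait until all of these are present. Among them there are two consecutive ones, $u$ and $v$, between which infinitely many operations take place, and hence infinitely many insertions. We write $(u,v]$ for the set of nodes after $u$, up to and including $v$. From now on we only consider operations between $u$ and $v$.

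\begin{lemma}\label{inherit}
Let (Q) be a property of nodes that does not change during the life of a node. Suppose that $v$ satisfies (Q) and that, from some time on, in every insertion $x$ satisfies (Q) if $y$ does. Then eventually all nodes in $(u,v]$ satisfy (Q).
\end{lemma}
\begin{proof}
Let $z_1$ be the rightmost node in $(u,v]$ that fails (Q), at a time when the hypothesis holds. It remains the rightmost one until it is deleted, which eventually happens. Let $z_2$ be the rightmost such node just after this deletion, and so on. The nodes $z_k$ are distinct, and $z_{k+1}$ is at some moment present to the left of $z_k$. If the sequence were infinite, the nodes $z_k$ would eventually be late, and their positions would decrease by at least $R/2$ each time. So at some moment no node fails (Q), and then none ever does.
\end{proof}

\begin{lemma}\label{straight}
The shadows of the nodes from $u$ to $v$ form a straight sequence.
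\end{lemma}
\begin{proof}
Let (Q) be the property $\ell(z)-\ell(u)>F(u^*,z^*)$. It says that the shadows from $u$ to $z$ do not form a straight sequence. Suppose that an inserted node $x$ fails (Q). Then $(u^*,s^*,x^*)$ is straight. So is $(s^*,x^*,y^*)$, and $\supp\delta(x^*,y^*)=J\subseteq\supp\delta(s^*,x^*)$. By lemma \ref{concat}, $y$ fails (Q) too. The node immediately after $u$ never satisfies (Q). Hence, by lemma \ref{inherit}, neither does $v$.
\end{proof}

For $K>0$ and $z\in X$, let $\tau_K(z)$ be the unique point $p$ such that $(u,p,z)$ is straight and $\delta_i(u,p)=\min(\delta_i(u,z),K)$ for all $i$.

\begin{lemma}\label{trunc}
In every insertion we have
\begin{equation}\label{deep}
\delta_i(u,\sigma)\geq\delta_i(u,s)+2R-O(1)\qquad(i\in J),
\end{equation}
and the sequences $(u,\sigma,x)$ and $(u,\sigma,y)$ are straight. If $\delta_i(u,\sigma)\geq K$ for all $i\in J$, then $\tau_K(x)=\tau_K(y)$.
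\end{lemma}
\begin{proof}
Consider the polygonal path through $s,s^*,u^*,u$. By lemma \ref{straight}, each point $z$ of this path satisfies $\delta_i(z,y)\geq\delta_i(s,y)-O(1)$ and $\delta_i(z,x)\geq\delta_i(s,x)-O(1)$. The vectors $\delta(\sigma,y)$ and $\delta(\sigma,x)$ are supported in $J$, and $\delta_i(s,\sigma)=2R$ for $i\in J$. So lemma \ref{flow}(a) shows that $(u,\sigma,y)$ and $(u,\sigma,x)$ are straight.

Lemma \ref{straight} also gives $\delta_i(u,y)=\delta_i(u,s)+\delta_i(s,y)+O(1)$, and (\ref{deep}) follows. Under the last hypothesis, $\tau_K(x)$ and $\tau_K(y)$ are both equal to $\tau_K(\sigma)$.
\end{proof}

\subsection{The contradiction}

Take first $K=3R/2$. By lemma \ref{trunc}, $\tau_K(x)=\tau_K(y)$ in every insertion. By lemma \ref{inherit}, eventually $\tau_K(z)=\tau_K(v)$ for all nodes $z$ in $(u,v]$.

Consider a later insertion with $s\neq u$, and let $i\in J$. We have $\delta_i(u,x)\geq3R/2$ and $\tau_K(s)=\tau_K(x)$, so $\delta_i(u,s)\geq3R/2$. Then (\ref{deep}) gives $\delta_i(u,\sigma)\geq3R$. Hence $\tau_{3R}(x)=\tau_{3R}(y)$.

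We now use the following property of a node $z$:
\begin{center}
$\tau_{3R}(z)=\tau_{3R}(v)$, or $z$ was inserted immediately after $u$.
\end{center}
A node $z$ of the second kind has $J(u,z)=\emptyset$. Nothing can be inserted between $u$ and $z$, so $z$ stays next to $u$ and is never the node $y$ of an insertion. Lemma \ref{inherit} therefore applies to this property. Since $\tau_{3R}(z)$ determines $J(u,z)$ and $\sigma(u,z)$, we find that eventually
\begin{equation}\label{same}
J(u,z)=J(u,v)\quad\text{and}\quad\sigma(u,z)=\sigma(u,v)
\end{equation}
for every node $z$ in $(u,v]$ not adjacent to $u$, and for the node $y$ of every insertion. Such a node $y$ has $\delta_i(u,y)\geq3R$ for $i\in J$. So $J(u,v)\neq\emptyset$, and the letter $a_0=h(g_u^{-1}g_v)$ is defined.

We wait until (\ref{same}) holds and all nodes strictly between $u$ and $v$ are late. A rule with $ab=1$ can no longer be applied there. Indeed, the two neighbours of the middle node would have shadows at distance $O(1)$ and positions at least $R$ apart, so the deletion would decrease $L$.

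The node immediately after $u$ is eventually deleted, as the middle node of a rule. By (\ref{same}), this rule inserts immediately after $u$ a node $x$ with label $g_ua_0$. The node $x$ is in turn eventually deleted, by a rule $a_0\cdot b\to N(a_0b)$. But (\ref{same}), applied to the right neighbour of $x$, gives $h(a_0b)=a_0$. So $a_0\cdot b$ is irreducible, and there is no such rule.

This contradiction shows that $\CR$ terminates. Together with proposition \ref{local}, it proves theorem \ref{main}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{Br} K. S. Brown, The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem, in \emph{Algorithms and Classification in Combinatorial Group Theory}, MSRI Publ. 23, Springer, 1992.

\bibitem{Ca} J. W. Cannon, The combinatorial structure of cocompact discrete hyperbolic groups, \emph{Geom. Dedicata} 16 (1984).

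\bibitem{CMSZ} D. I. Cartwright, A. M. Mantero, T. Steger and A. Zappa, Groups acting simply transitively on the vertices of a building of type $\widetilde A_2$, I, \emph{Geom. Dedicata} 47 (1993).

\bibitem{CS} D. I. Cartwright and M. Shapiro, Hyperbolic buildings, affine buildings, and automatic groups, \emph{Michigan Math. J.} 42 (1995).

\bibitem{Ep} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston, \emph{Word Processing in Groups}, Jones and Bartlett, 1992.

\bibitem{GL} R. D. Gray and M. Linton, Finite complete rewriting systems for graphs of free groups with applications to free-by-cyclic, one-relator, and three-manifold groups, arXiv:2607.07496.

\bibitem{GS} J. R. J. Groves and G. C. Smith, Soluble groups with a finite rewriting system, \emph{Proc. Edinburgh Math. Soc.} 36 (1993).

\bibitem{He} S. Hermiller, Rewriting systems for Coxeter groups, \emph{J. Pure Appl. Algebra} 92 (1994).

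\bibitem{HM} S. Hermiller and J. Meier, Algorithms and geometry for graph products of groups, \emph{J. Algebra} 171 (1995).

\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, A Morse lemma for quasigeodesics in symmetric spaces and euclidean buildings, \emph{Geom. Topol.} 22 (2018).

\bibitem{No} G. A. Noskov, Combing Euclidean buildings, \emph{Geom. Topol.} 4 (2000).

\bibitem{PW} S. J. Pride and J. Wang, Subgroups of finite index in groups with finite complete rewriting systems, \emph{Proc. Edinburgh Math. Soc.} 43 (2000).

\bibitem{Sq} C. C. Squier, Word problems and a homological finiteness condition for monoids, \emph{J. Pure Appl. Algebra} 49 (1987).

\bibitem{Sw} J. \'Swi\k{a}tkowski, Regular path systems and (bi)automatic groups, \emph{Geom. Dedicata} 118 (2006).

\bibitem{Ta} T. Tamagawa, On discrete subgroups of $p$-adic algebraic groups, in \emph{Arithmetical Algebraic Geometry}, Harper and Row, 1965.

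\bibitem{Ti} J. Tits, Reductive groups over local fields, \emph{Proc. Sympos. Pure Math.} 33, part 1, Amer. Math. Soc., 1979.

\end{thebibliography}

\end{document}
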